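\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{On the Optimal Number of On-Beams in MIMO Systems Using Power
On/Off Strategy: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Multiple-Input Multiple-Output (MIMO) transmitter using power on/off
strategy gives each beam either a common constant power or no power.
Dai, Liu, Lau and Rider found that, under perfect beamforming, the
optimal fraction of on-beams and the information rate per dimension
converge to explicit constants as the antenna arrays grow at a fixed
ratio. This paper gives a short and complete proof of their theorem.
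Its core is one comparison, valid for every continuous gain
distribution with finite mean: a threshold that satisfies the first
order condition is strictly better than every other strategy. The
comparison needs only the concavity of the logarithm and the inequality
$\ln(1+x)>x/(1+x)$. It yields the existence, the threshold form and the
uniqueness of the optimal strategy together, for finite systems and for
the limit system alike. The optimal thresholds then converge because
they are the zeros of a pointwise convergent sequence of functions. The
Marchenko--Pastur law is the only random matrix theorem used.
\end{abstract}

\section{Introduction}

The subject of this paper is power control in multiple-input
multiple-output (MIMO) systems. A transmitter that knows the channel
can split it into parallel sub-channels, and water filling over them
achieves capacity \cite{Telatar}. The \emph{power on/off strategy} is a
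simpler alternative, in which each beam is either silent or is an
\emph{on-beam} carrying a fixed power. The designer has to choose this
power, and also the number of on-beams for each channel state.

Dai, Liu, Lau and Rider \cite{DLLR} studied this design as the basis of
their analysis of finite rate feedback. Their main theorem
\cite[Theorem 2]{DLLR} says that with perfect beamforming the optimal
fraction of on-beams converges almost surely to a constant, and it
gives the limit of the information rate per dimension. Both limits are
expressed through a threshold that maximizes a certain
integral.\footnote{Theorem numbers and all comparisons refer to the
arXiv version of \cite{DLLR}. The journal version was not consulted.}

For a threshold and an on-power that are fixed in advance, such limits
are immediate from the Marchenko--Pastur law. The work lies in the
optimization. One has to know that the optimal strategy of a finite
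system is a threshold rule, that the limit problem has only one
maximizer, and that the optimal thresholds of the finite systems
approach it. Uniqueness cannot be skipped, since two maximizers would
give two different values for the limiting fraction.

In \cite{DLLR}, the first point is Theorem 1, proved by an exchange
argument. The second is Theorem 3. Its proof changes to a trigonometric
variable, differentiates the rate twice, and finds the sign of the
second derivative at stationary points from a variance bound and an
auxiliary inequality, which is itself checked by two differentiations.
A lemma on zero crossings and a separate boundary case complete the
argument. The third point is left implicit: the limit is taken with the
threshold and the on-power held fixed, and the threshold is optimized
afterwards.

This paper settles all three points from a single comparison of two
strategies. The results are the following.
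\begin{itemize}
\item For any continuous gain distribution with finite mean, the first
order condition has exactly one solution, and this solution gives the
only optimal strategy (Theorem \ref{thm:design}). The proof uses no
second derivative of the rate, no density and no boundary case.
\item The theorem of \cite{DLLR} follows in a few lines, for the exact
optimizers of the finite systems and for every signal-to-noise ratio
(SNR) (Theorem \ref{thm:main}).
\item The optimality test and the monotonicity in SNR of \cite{DLLR}
are recovered as corollaries. The monotonicity holds in every finite
system as well.
\end{itemize}

Constant power allocation has a longer history. Its small loss against
water filling was observed for parallel Gaussian channels in
\cite{Chow} and for single antenna fading channels in \cite{Chung}, and
Yu and Cioffi \cite{Yu} bounded the loss by a duality gap. The theorem
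of \cite{DLLR} was later used to motivate a constant number of on-beams
in multiaccess systems \cite{DRL}. The work closest to the present one
is \cite{DLLR} itself, and two ingredients are taken from it. One is
the function $J$ in (\ref{eq:J}), which appears in its Appendix B for
the Marchenko--Pastur density. The other is the exchange step
(\ref{eq:set}), which is the classical Neyman--Pearson argument and is
used in its Appendix A. The new step is the chain (\ref{eq:power}),
which turns the first order condition into a global comparison. The
finite rate feedback approximations and the series formulas of
\cite{DLLR} are not treated here.

Section \ref{sec:prelim} sets up the model and states the
Marchenko--Pastur law. Section \ref{sec:main} solves the design problem
and proves the main theorem. Section \ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

This section fixes the model and records the facts about eigenvalues
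that are needed later. We write $\ind_S$ for the indicator of an event
$S$, $\mathbf{A}^{\dagger}$ for the conjugate transpose of a matrix
$\mathbf{A}$, and $|\cdot|$ for the cardinality of a set. Rates are in
nats.

\subsection{System Model and the Design Problem}

The system has $L_T$ transmit antennas, $L_R$ receive antennas and
white Gaussian noise of unit variance. The channel matrix
$\bH\in\mathbb{C}^{L_R\times L_T}$ has independent $\mathcal{CN}(0,1)$
entries. Put $m=\min(L_T,L_R)$, $n=\max(L_T,L_R)$ and $\tau=n/m$. Let
$\bW$ be $\frac1m\bH\bH^{\dagger}$ if $L_R<L_T$ and
$\frac1m\bH^{\dagger}\bH$ otherwise, and let
$\lambda_1\ge\dots\ge\lambda_m$ be its eigenvalues.

Under perfect beamforming, the transmitter sends independent Gaussian
symbols of power $P/m$ along the $s=s(\bH)$ strongest right singular
vectors of $\bH$. The mutual information is then
\[
\mathcal{I}(\bH)=\sum_{i=1}^{s}\ln(1+P\lambda_i).
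\]
We call $P$ the normalized on-power and $\bar s=s/m$ the normalized
number of on-beams. The following is Problem 2 of \cite{DLLR}.

\begin{problem}\label{prob:mimo}
(MIMO Design) For an SNR $\rho>0$, choose a constant $P>0$ and a
measurable function $s(\bH)\in\{0,1,\dots,m\}$ to maximize
$\bar{\mathcal{I}}=\frac1m\E[\mathcal{I}(\bH)]$ subject to
$P\,\E[\bar s]\le\rho$.
\end{problem}

\subsection{Random Matrix Theory}

Let $\hat\nu_m=\frac1m\sum_{i}\delta_{\lambda_i}$ be the empirical
eigenvalue distribution of $\bW$, and let $\nu_m=\E[\hat\nu_m]$. All
limits are taken as $m\to\infty$ with $\tau$ fixed, the channel
matrices being defined on one probability space. The Marchenko--Pastur
law \cite{MP}, \cite{SB} states that, almost surely, $\hat\nu_m$
converges weakly to the probability measure $\nu$ with density
\[
f(\lambda)=\frac{\sqrt{(\lambda^{+}-\lambda)(\lambda-\lambda^{-})}}
{2\pi\lambda}
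\quad\text{on }(\lambda^{-},\lambda^{+}),
\qquad \lambda^{\pm}=(\sqrt{\tau}\pm1)^2 .
\]
By bounded convergence, $\nu_m$ also converges weakly to $\nu$.

The mean of $\hat\nu_m$ is $m^{-2}\sum_{j,k}|H_{jk}|^2$, which has
expectation $\tau$ and variance $\tau/m^2$. Hence $\nu_m$ has mean
$\tau$, and the mean of $\hat\nu_m$ tends to $\tau$ almost surely, by
Chebyshev's inequality and the Borel--Cantelli lemma. The support of
$\nu_m$ is unbounded. Also, $\nu_m$ has no atoms, because for each $x$
the determinant of $\bW-x\mathbf{I}$ is a nonzero polynomial in the
real and imaginary parts of the entries of $\bH$.

The next lemma is routine. It allows the threshold and the power to
move with $m$, and it applies both to $\nu_m$ and, almost surely, to
$\hat\nu_m$.

\begin{lemma}\label{lem:limit}
Let $\mu_m$ be probability measures on $[0,\infty)$ that have bounded
means and converge weakly to $\nu$. Let $\kappa_m\to\kappa$ and
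$P_m\to P$, where $\kappa_m\ge0$ and $P_m>0$. If $g(x)$ is $1$,
$x/(1+x)$ or $\ln(1+x)$, then
\[
\int_{[\kappa_m,\infty)}g(P_m\lambda)\,d\mu_m(\lambda)
\longrightarrow
\int_{[\kappa,\infty)}g(P\lambda)\,d\nu(\lambda).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:limit}.
\end{IEEEproof}

\section{Optimal Power On/Off Strategy with Perfect Beamforming}
\label{sec:main}

Section \ref{sub:design} solves the design problem for an arbitrary
gain distribution. Section \ref{sub:limit} applies the solution to
$\nu_m$ and $\nu$ and proves the main theorem. Section \ref{sub:snr}
describes the dependence on SNR.

\subsection{The Design Problem for a General Gain Distribution}
\label{sub:design}

Let $\lambda\ge0$ be a random variable, on any probability space, whose
distribution has finite mean and no atoms.

\begin{problem}\label{prob:scalar}
(Scalar Design) For an SNR $\rho>0$, choose a constant $P>0$ and an
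event $S$ to maximize
\[
R(P,S)=\E\left[\ind_S\ln(1+P\lambda)\right]
\]
subject to $P\Pr(S)\le\rho$. Events that differ by a null set are
identified.
\end{problem}

Let $b\in(0,\infty]$ be the essential supremum of $\lambda$. For a
threshold $\kappa\in[0,b)$, define
\[
A=\{\lambda\ge\kappa\},\qquad \sigma=\Pr(A),\qquad p=\rho/\sigma,
\qquad w=\frac{p\lambda}{1+p\lambda}.
\]
The \emph{threshold strategy at $\kappa$} is $(p,A)$, and it meets the
power constraint with equality. Define also
\begin{equation}\label{eq:J}
J(\kappa)=\E[\,w\mid A\,]-\ln(1+p\kappa).
\end{equation}
Thresholds below the support of $\lambda$ are allowed. This is why the
case in which all beams are on needs no separate treatment.

\begin{thm}\label{thm:design}
The function $J$ has exactly one zero $\kappa^{*}\in(0,b)$. It is
positive on $[0,\kappa^{*})$ and negative on $(\kappa^{*},b)$. The
threshold strategy at $\kappa^{*}$ is the unique solution of Problem
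\ref{prob:scalar}.
\end{thm}

\begin{IEEEproof}
Since $\lambda$ has no atoms, $J$ is continuous and $J(0)>0$. As
$\kappa\uparrow b$ we have $\sigma\to0$, so $p\kappa\to\infty$ and
$J(\kappa)\to-\infty$. Thus $J$ has a zero. Let $\kappa$ be any zero
and put $z=p\kappa>0$, so that
\begin{equation}\label{eq:zero}
\E[\,w\mid A\,]=\ln(1+z)<1 .
\end{equation}
Let $(P,S)$ be any feasible strategy and write $P=tp$. Then
$\Pr(S)\le\sigma/t$. We compare $(P,S)$ with $(p,A)$ by changing first
the event and then the power.

The gain $\lambda$ is below $\kappa$ on $S\setminus A$, and almost
surely above $\kappa$ on $A\setminus S$. Therefore
\begin{equation}\label{eq:set}
R(P,S)-R(P,A)\le\big(\Pr(S)-\sigma\big)\ln(1+P\kappa)
\le-\sigma\Big(1-\frac1t\Big)\ln(1+tz),
\end{equation}
and the first inequality is strict unless $S=A$.

Next, $\ln(1+P\lambda)-\ln(1+p\lambda)=\phi(w)$, where
$\phi(v)=\ln\big(1+(t-1)v\big)$. The function $\phi$ is concave on
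$[0,1]$, and strictly so if $t\ne1$. Hence
\begin{align}
R(P,A)-R(p,A)&=\sigma\,\E[\,\phi(w)\mid A\,]\nonumber\\
&\overset{(a)}{\le}\sigma\,\phi\big(\ln(1+z)\big)
=\sigma\int_0^z\phi'\big(\ln(1+x)\big)\frac{dx}{1+x}\nonumber\\
&\overset{(b)}{\le}\sigma\int_0^z\phi'\Big(\frac{x}{1+x}\Big)
\frac{dx}{1+x}
=\sigma\int_0^z\frac{t-1}{1+tx}\,dx\nonumber\\
&=\sigma\Big(1-\frac1t\Big)\ln(1+tz),\label{eq:power}
\end{align}
where
\begin{quote}
(a) is Jensen's inequality together with (\ref{eq:zero}), and

(b) holds because $\phi'$ is non-increasing and
$x/(1+x)<\ln(1+x)<1$ for $0<x\le z$. It is strict unless $t=1$.
\end{quote}
Adding (\ref{eq:set}) and (\ref{eq:power}) gives $R(P,S)\le R(p,A)$,
with equality only if $(P,S)=(p,A)$.

So every zero of $J$ yields the unique optimal strategy. In particular,
all zeros give the same $p$ and $A$, and then (\ref{eq:zero}) shows
that they coincide. The signs of $J$ follow from continuity and from
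its behavior at $0$ and at $b$.
\end{IEEEproof}

The proof can be read as a trade. Raising the power by a factor $t>1$
gains rate on the on-beams, but it forces a fraction $1-1/t$ of them to
be switched off. At a zero of $J$, the quantity
$\sigma(1-1/t)\ln(1+tz)$ is both an upper bound on the gain and a lower
bound on the loss. The same two inequalities cover $t<1$.

Problem \ref{prob:mimo} is contained in Problem \ref{prob:scalar}. Draw
an index $i$ uniformly from $\{1,\dots,m\}$, independently of $\bH$,
and let $\lambda=\lambda_i$, which has distribution $\nu_m$. A function
$s(\cdot)$ defines the event $S=\{i\le s(\bH)\}$, for which
$\Pr(S)=\E[\bar s]$ and $R(P,S)=\bar{\mathcal{I}}$. Every threshold
event is of this form, because the eigenvalues are ordered. Let $J_m$
be the function (\ref{eq:J}) for $\nu_m$, and let $\kappa_m$ be its
zero. By Theorem \ref{thm:design}, the solution of Problem
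\ref{prob:mimo} exists, is unique up to null sets, and is
\begin{equation}\label{eq:finite}
\bar s=\frac1m\big|\{j:\lambda_j\ge\kappa_m\}\big|
=\hat\nu_m[\kappa_m,\infty),\qquad
P_m=\frac{\rho}{\nu_m[\kappa_m,\infty)} .
\end{equation}

\subsection{MIMO Systems in the Large Antenna Limit}\label{sub:limit}

For $\lambda^{-}\le\kappa<\lambda^{+}$, the threshold strategy for
$\nu$ has on-probability and rate
\[
\sigma(\kappa)=\int_{\kappa}^{\lambda^{+}}f(\lambda)\,d\lambda,\qquad
G(\kappa)=\int_{\kappa}^{\lambda^{+}}
\ln\Big(1+\frac{\rho}{\sigma(\kappa)}\lambda\Big)f(\lambda)\,d\lambda .
\]
The following is Theorem 2 of \cite{DLLR}, with the uniqueness of the
maximizer included in the statement.

\begin{thm}\label{thm:main}
Fix $\rho>0$ and $\tau=n/m\ge1$. The function $G$ has a unique
maximizer $\kappa_0$ in $[\lambda^{-},\lambda^{+})$. As $m\to\infty$,
the solution of Problem \ref{prob:mimo} satisfies
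\[
\bar s\longrightarrow\bar s_{\infty}
=\int_{\kappa_0}^{\lambda^{+}}f(\lambda)\,d\lambda
\quad\text{almost surely},
\]
and
\[
\bar{\mathcal{I}}\longrightarrow\bar{\mathcal{I}}_{\infty}
=\int_{\kappa_0}^{\lambda^{+}}
\ln\Big(1+\frac{\rho}{\bar s_{\infty}}\lambda\Big)f(\lambda)\,d\lambda .
\]
Moreover, $P_m\to\rho/\bar s_{\infty}$, and
$\frac1m\mathcal{I}(\bH)\to\bar{\mathcal{I}}_{\infty}$ almost surely.
\end{thm}

\begin{IEEEproof}
Let $J_\infty$ be the function (\ref{eq:J}) for $\nu$, let
$\kappa_\infty\in(0,\lambda^{+})$ be its zero, and put
$\kappa_0=\max(\kappa_\infty,\lambda^{-})$. The thresholds $\kappa_0$
and $\kappa_\infty$ give the same strategy for $\nu$, while distinct
thresholds in $[\lambda^{-},\lambda^{+})$ give distinct strategies. By
Theorem \ref{thm:design}, $\kappa_0$ is the unique maximizer of $G$.

For each fixed $\kappa\in[0,\lambda^{+})$, Lemma \ref{lem:limit} with
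$g=1$ and then with $g(x)=x/(1+x)$ gives
$J_m(\kappa)\to J_\infty(\kappa)$. So whenever
$0\le\kappa'<\kappa_\infty<\kappa''<\lambda^{+}$, we have
$J_m(\kappa')>0>J_m(\kappa'')$ for all large $m$, and hence
$\kappa'<\kappa_m<\kappa''$. This proves $\kappa_m\to\kappa_\infty$.

Now apply Lemma \ref{lem:limit} to the strategy (\ref{eq:finite}). With
$\mu_m=\nu_m$, the choice $g=1$ gives $P_m\to\rho/\bar s_{\infty}$, and
then $g(x)=\ln(1+x)$ gives
$\bar{\mathcal{I}}\to\bar{\mathcal{I}}_{\infty}$. With
$\mu_m=\hat\nu_m$, the same two choices give $\bar s\to\bar s_{\infty}$
and $\frac1m\mathcal{I}(\bH)\to\bar{\mathcal{I}}_{\infty}$ almost
surely.
\end{IEEEproof}

Theorem \ref{thm:main} is now proved. The two corollaries below recover
the statements that accompany it in \cite{DLLR}. The first is
\cite[Theorem 3]{DLLR}, which is stated there in the variable
$a\in(0,\pi)$ given by $\kappa=1+\tau-2\sqrt{\tau}\cos a$.

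\begin{cor}\label{cor:test}
The derivative $G'$ has at most one zero in
$(\lambda^{-},\lambda^{+})$. If there is such a zero, it is $\kappa_0$.
Otherwise $\kappa_0=\lambda^{-}$.
\end{cor}
\begin{IEEEproof}
On this interval, $p=\rho/\sigma$ has derivative $pf/\sigma$.
Differentiating $G$ therefore gives $G'=fJ_\infty$. Here $f>0$, and the
only zero of $J_\infty$ is $\kappa_\infty$.
\end{IEEEproof}

\subsection{Dependence on the SNR}\label{sub:snr}

Corollaries 2 and 3 of \cite{DLLR} show that the limit system does not
turn beams off as the SNR grows. Since Theorem \ref{thm:design} holds
for every $\nu_m$, the same is true with finitely many antennas.

\begin{cor}\label{cor:snr}
The zero $\kappa^{*}$ in Theorem \ref{thm:design} is a strictly
decreasing function of $\rho$. Consequently $\kappa_0$ is
non-increasing in $\rho$, and $\bar s_{\infty}$ is non-decreasing. For
every finite system and every $\bH$, the optimal $\bar s$ in
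(\ref{eq:finite}) is non-decreasing in $\rho$.
\end{cor}
\begin{IEEEproof}
See Appendix \ref{app:snr}.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

The convergence theorem of Dai, Liu, Lau and Rider has been derived
from one comparison, which shows that a stationary threshold is the
unique optimal power on/off strategy. The comparison does not depend on
the shape of the gain distribution. It therefore treats finite systems
and the limit system together, and the convergence of the optimizers
reduces to locating a sign change. The same sign change allows the
optimal threshold of a finite system to be found by bisection on $J_m$.

\appendices

\section{Proof of Lemma \ref{lem:limit}}\label{app:limit}

Let $U$ be uniform on $(0,1)$, and let $X_m$ and $X$ be the quantile
functions of $\mu_m$ and $\nu$ evaluated at $U$. Weak convergence gives
$X_m\to X$ almost surely \cite[Theorem 25.6]{Billingsley}. Since
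$X\ne\kappa$ almost surely,
\[
\ind_{\{X_m\ge\kappa_m\}}\,g(P_mX_m)\longrightarrow
\ind_{\{X\ge\kappa\}}\,g(PX)\quad\text{almost surely}.
\]
Each of the three functions satisfies $g(x)^2\le1+x$. The variables on
the left thus have bounded second moments. They are therefore uniformly
integrable, and their expectations converge.

\section{Proof of Corollary \ref{cor:snr}}\label{app:snr}

Fix $\kappa\in(0,b)$. The event $A$ does not depend on $\rho$, and
$z=p\kappa$ is proportional to $\rho$. On $A$,
\[
\frac{w}{\ln(1+z)}
=\frac{\lambda}{(\lambda-\kappa)\ln(1+z)+\kappa\,(1+1/z)\ln(1+z)} .
\]
The denominator is strictly increasing in $z$, because
$\lambda\ge\kappa$ and $(1+1/z)\ln(1+z)$ has derivative
$\big(z-\ln(1+z)\big)/z^2>0$. Hence
\[
\frac{J(\kappa)}{\ln(1+z)}
=\E\Big[\frac{w}{\ln(1+z)}\,\Big|\,A\Big]-1
\]
is strictly decreasing in $\rho$. If $J(\kappa)=0$ at one SNR, then
$J(\kappa)<0$ at every larger SNR, and by Theorem \ref{thm:design} the
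zero at the larger SNR is smaller than $\kappa$. The other claims
follow from $\kappa_0=\max(\kappa_\infty,\lambda^{-})$ and from
(\ref{eq:finite}).

\end{document}
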